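# The Limits of Truthful Budget Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters propose divisions of a budget, and a mechanism must combine them into one. When voters measure disutility by $\ell_1$ distance, there are truthful mechanisms that reach real compromises. Freeman, Pennock, Peters, and Vaughan (2021) asked whether this extends to other distances, and to manipulation by groups. We answer both questions. First, $\ell_1$ is the *only* permutation-invariant norm that admits an incentive-compatible, range-respecting, and proportional mechanism. Under every other such norm, the first two properties force one side to win outright whenever the electorate splits in two. Second, under $\ell_1$ itself, with at least three voters and three alternatives, every unanimous and strongly group strategyproof mechanism is dictatorial. An anonymous, unanimous, and weakly group strategyproof mechanism exists if and only if there are at most three alternatives or at most two voters. None of these results assumes continuity or neutrality.

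## 1 Introduction

Suppose that a council must divide its budget among several departments, and that its members form two equal parties, each with its own proposal. A reasonable procedure should settle on a compromise, and it should not reward exaggeration. It should also be *range respecting*: if one party asks for 20% for parks and the other for 30%, then parks should receive between 20% and 30%.

Freeman et al. (2021) showed that these demands can be met when a voter's disutility is the $\ell_1$ distance between the outcome and her proposal. All of their *moving phantom* mechanisms are incentive compatible. Some are also range respecting and *proportional*, meaning that they return the mean when each voter backs a single alternative. Their paper closes by asking what happens under other distances, such as $\ell_2$ and $\ell_\infty$, and whether any sensible mechanism resists manipulation by groups.

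Our first result is that the choice of $\ell_1$ is forced. Take any other norm that treats the alternatives symmetrically, however close to $\ell_1$ it may be. Then every incentive-compatible and range-respecting mechanism is *winner-take-all*: in any split of the voters into two groups, one group can impose whatever budget it likes (Theorem 1). This rules out proportionality, and it rules out anonymity when the number of voters is even. Range respect is what separates the norms. With unanimity in its place, we construct anonymous incentive-compatible mechanisms for $\ell_\infty$ and $\ell_2$ with any number of alternatives (Theorem 2).

We then turn to groups. A mechanism is *weakly* group strategyproof if no joint misreport benefits all of the deviating voters. It is *strongly* group strategyproof if none benefits one of them without harming another. For symmetric norms other than $\ell_1$, the weak notion and range respect imply dictatorship (Theorem 3). For $\ell_1$, we assume only unanimity and find the exact boundary in the number $n$ of voters and the number $m$ of alternatives.

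1. Strong group strategyproofness implies dictatorship when $n\ge3$ and $m\ge3$ (Theorem 4).
2. Weak group strategyproofness is compatible with anonymity exactly when $n\le2$ or $m\le3$ (Theorem 5).

The impossibility proofs share one idea. At a given budget, we ask which coalitions can move money from one alternative to another against the wishes of everyone else. Near almost every budget, in the topological sense, the answer is constant. It gives one directed graph for each coalition, and questions about arbitrary mechanisms become questions about these finite graphs.

**Related Work.** Moulin (1980) characterized the truthful rules in one dimension, and these are group strategyproof. For $\ell_1$ preferences, Lindner et al. (2008) and Goel et al. (2019) showed that welfare maximization is incentive compatible. Later work studies the fairness and welfare of truthful mechanisms (Caragiannis et al. 2022; Freeman and Schmidt-Kraepelin 2024; Cembrano et al. 2026). De Berg et al. (2024) showed that moving phantoms do not exhaust the truthful mechanisms, so an impossibility proof cannot confine itself to that class.

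The closest results for other norms assume Pareto optimality. Brandt et al. (2025) showed that it conflicts with incentive compatibility and proportionality under $\ell_1$ and $\ell_\infty$. Bai et al. (2027) proved such a conflict for strictly convex norms, and Zhao (2026) reports it for all norms when $m,n\ge3$. Since it holds for every norm, this conflict does not single out $\ell_1$. Bei et al. (2026) showed that with two voters and $\ell_2$ preferences, incentive compatibility and Pareto optimality imply dictatorship. For strictly convex norms, Pareto optimality confines a compromise between two proposals to a line segment, whereas range respect allows a whole box. Theorem 1 therefore contains the result of Bei et al. Its main difficulty lies in the norms that are not strictly convex. Zhao (2026) also gives anonymous, unanimous, and truthful mechanisms for every symmetric norm with three or four alternatives.

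Group strategyproofness has been studied for Euclidean preferences by Bordes et al. (2011), and Tang et al. (2020) proved a dictatorship theorem for strictly convex spaces. These results do not cover $\ell_1$. Brandt et al. (2025) obtain a positive result for Leontief utilities.

Our proofs use the option sets of Barberà and Peleg (1990), and at one point Arrow's familiar argument with a minimal decisive coalition.

## 2 Preliminaries

Let $N=[n]$ be the voters and $[m]$ the alternatives. A *division* is a point of $\Delta=\{q\in\mathbb R^m_{\ge0}:\sum_jq_j=1\}$. Differences of divisions lie in $H=\{u\in\mathbb R^m:\sum_ju_j=0\}$. A mechanism $\mathcal A:\Delta^n\to\Delta$ maps a profile of reports to an outcome.

A voter with ideal point $p$ has disutility $\|p-q\|$ for outcome $q$. Here $\|\cdot\|$ is a *symmetric* norm on $H$, that is, one invariant under permuting the alternatives. We scale it so that $\|e_a-e_b\|=1$ for distinct unit vectors. Write $|u|=\frac12\sum_j|u_j|$ for $u\in H$. We say that the norm *is $\ell_1$* if $\|u\|=|u|$ on $H$. The $\ell_p$ norm differs from $\ell_1$ when $1<p<\infty$ and $m\ge3$, and when $p=\infty$ and $m\ge4$.

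A *transfer* $a\to b$ is an ordered pair of distinct alternatives. A vector $u\in H$ *contains* $a\to b$ if $u_a<0<u_b$. For all $u\in H$ and all $a,b$,

$$\tfrac12|u_a-u_b|\le\|u\|\le|u|.\tag{1}$$

For the first inequality, subtract from $u$ its image under swapping $a$ and $b$. For the second, write $u$ as a nonnegative combination of vectors $e_j-e_k$ with total weight $|u|$.

The *box* $[x,y]$ consists of the divisions that lie between $x$ and $y$ in every coordinate. Equivalently, these are the $q$ with $|x-q|+|q-y|=|x-y|$. We will also use the following *segment property* of any norm: if $\|x-q\|+\|q-y\|>\|x-y\|$, then some point on the segment from $x$ to $y$ is strictly closer than $q$ to both endpoints.

**Definition 1.** A mechanism is *incentive compatible* if no voter can ever lower her disutility by misreporting. It is *weakly group strategyproof* if no nonempty coalition can misreport so as to lower the disutility of all its members. It is *strongly group strategyproof* if no coalition can misreport so as to lower the disutility of one member without raising that of another member.

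**Definition 2.** A mechanism is *unanimous* if it returns $p$ when everyone reports $p$. It is *range respecting* if $\min_ip_{i,j}\le\mathcal A(p_1,\dots,p_n)_j\le\max_ip_{i,j}$ always holds. It is *proportional* if it returns the mean whenever all reports are unit vectors, and *anonymous* if permuting the voters does not affect it.

**Definition 3.** A coalition $C$ is *winning* if, for every $x$, the outcome is $x$ whenever all members of $C$ report $x$. A mechanism is *winner-take-all* if, for every $C$, either $C$ or its complement $\bar C$ is winning. It is *dictatorial* if a single voter is winning.

A *bloc* is a coalition whose members have the same ideal point. The following facts are standard.

**Lemma 1.** *Let $\mathcal A$ be incentive compatible. (a) If some voters replace their reports by the current outcome, the outcome does not change. (b) A bloc cannot gain by any joint misreport.*

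*Proof.* Change one report at a time. In (a), a voter whose ideal point is the outcome could restore it by making her old report. In (b), each member who returns to the truth moves the outcome weakly closer to the common ideal point. ∎

## 3 Two Blocs

Throughout this section, $\mathcal A$ is incentive compatible and range respecting. Let $\mathcal A_C(x,y)$ be the outcome when $C$ reports $x$ and $\bar C$ reports $y$, and define the *option set*

$$O_C(y)=\{x:\mathcal A_C(x,y)=x\}.$$

By Lemma 1(a), this is the set of all outcomes that $C$ can obtain while $\bar C$ reports $y$. By Lemma 1(b) and range respect,

$$\mathcal A_C(x,y)\text{ lies in }[x,y],\text{ is nearest to }x\text{ in }O_C(y),\text{ and is nearest to }y\text{ in }O_{\bar C}(x).\tag{2}$$

Option sets are closed, since nearest points always exist.

**Definition 4.** Coalition $C$ *controls* $a\to b$ at $y$ if $y+\lambda(e_b-e_a)\in O_C(y)$ for some $\lambda>0$. The set of these transfers is $E_C(y)$.

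We first show that a coalition that can change the outcome at all can do so by a single small transfer.

**Lemma 2.** *If $x\in O_C(y)$ and $x\ne y$, then $x-y$ contains a transfer $a\to b$ such that $y+\lambda(e_b-e_a)\in O_C(y)$ for arbitrarily small $\lambda>0$.*

*Proof.* Consider the vectors $u\neq0$ with $y+u\in O_C(y)$ whose nonzero entries agree in sign with those of $x-y$. Choose one with the smallest support.

The point $y+\frac23u$ is closer to the option $y+u$ than to $y$. By (2), reporting it yields an option in $[y,y+\frac23u]$ other than $y$. Repeating this, we can make $u$ as small as we like without enlarging its support.

Suppose that $u$ has two nonzero entries of the same sign, with $|u_j|\ge|u_k|$. Obtain $w$ from $u$ by replacing them with $u_j+u_k$ and $0$. If $u$ is small, then $y+w\in\Delta$. The vector $w$ has an entry of absolute value at least $2|u_k|$ and another entry of the opposite sign. So (1) gives $\|w\|>|u_k|=\|w-u\|$. Reporting $y+w$ therefore yields an option in $[y,y+w]$ other than $y$, contradicting minimality. Thus $u$ has just one positive and one negative entry. ∎

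In particular, $\lambda$ in Definition 4 can be taken arbitrarily small. Call a point in the relative interior of $\Delta$ *regular* if it has a neighborhood on which every $E_C(y)$ equals a constant set $E_C$, and

$$a\to b\in E_C\iff b\to a\notin E_{\bar C}.\tag{3}$$

**Lemma 3.** *The regular points are dense in $\Delta$.*

*Proof.* Fix $C$ and $r=e_b-e_a$. Let $V$ be the set of interior points at which $C$ controls $a\to b$, and $W$ the set of those at which $\bar C$ controls $b\to a$. A finite intersection of open dense sets is dense. It therefore suffices to show that $V$ and $W$ are open and disjoint and that their union is dense.

Let $y\in V$, and take an interior point $x=y+\lambda r\in O_C(y)$ with $\lambda>0$. Let $|y'-y|\le\varepsilon$ and $q=\mathcal A_C(x,y')$. Since $x$ is nearest to $y$ in $O_{\bar C}(x)$, which contains $q$, we have $|q-y'|\ge\|q-y\|-\varepsilon\ge\lambda-\varepsilon$. Since $q\in[x,y']$, it follows that

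$$|x-q|=|x-y'|-|q-y'|\le2\varepsilon.$$

Thus $q\in O_C(y')$ is within $3\varepsilon$ of $y'+\lambda r$. For small $\varepsilon$, this gives $\mathcal A_C(y'+\lambda r,y')\ne y'$, so $y'\in V$ by range respect. Hence $V$ is open, and likewise $W$.

Next, $x\notin W$, since otherwise $O_{\bar C}(x)$ would contain a point closer to $y$ than $x$ is. As $x$ can be taken arbitrarily near $y$ and $W$ is open, $y\notin W$.

Finally, take any interior points $y$ and $x=y+\lambda r$ with $\lambda>0$. The outcome $\mathcal A_C(x,y)$ differs from $y$ or from $x$, so $y\in V$ or $x\in W$. Hence $V\cup W$ misses at most one interior point on each line in direction $r$. ∎

Fix a regular point $z$ and a cube $U=\{z+u:u\in H,\ \max_j|u_j|<\rho\}\subseteq\Delta$ on which the sets $E_C$ are constant. Profiles in $U$ have outcomes in $U$. To describe points of $U$, we list vectors with a common coordinate sum, which are understood to be scaled down and translated into $U$. Omitted coordinates are zero.

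**Lemma 4.** *Let $x,y\in U$.*

*(a) If every transfer contained in $x-y$ is in $E_C$, then $x\in O_C(y)$.*

*(b) The converse holds if $\|x-y\|=|x-y|$.*

*(c) Suppose that $\|u\|=|u|$ whenever $u$ has at most four nonzero entries. If $a,b,c,d$ are distinct and $E_C$ contains $a\to b$ and $c\to d$, then it contains $a\to d$ or $c\to b$.*

*Proof.* (a) Otherwise $q=\mathcal A_C(x,y)$ is a point of $O_{\bar C}(x)\cap[x,y]$ other than $x$. By Lemma 2, $q-x$ contains some $b\to a\in E_{\bar C}$. Then $x-y$ contains $a\to b$, which is not in $E_C$ by (3).

(b) Suppose that $x\in O_C(y)$ and that $x-y$ contains $a\to b\notin E_C$. By (3), $x'=x+\lambda(e_a-e_b)\in O_{\bar C}(x)$ for some small $\lambda>0$. Then $\|x'-y\|\le|x'-y|<|x-y|=\|x-y\|$, contradicting (2).

(c) Suppose not. Let $x=e_b+e_d-e_a-e_c$ and $q=\mathcal A_C(x,0)$. By (b), $q$ contains no transfers besides $a\to b$ and $c\to d$, so it is a multiple of $e_b-e_a$ or of $e_d-e_c$. By (b) for $\bar C$ and (3), $x-q$ is likewise a multiple of $e_d-e_a$ or of $e_b-e_c$. Their sum $x$ then has at most three nonzero entries, a contradiction. ∎

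Property (c) is a version of the Ferrers condition on directed graphs. Our last lemma passes from the graphs back to the whole mechanism.

**Lemma 5.** *Suppose that at every regular point, $E_C$ is empty or contains all transfers. Then $C$ or $\bar C$ is winning.*

*Proof.* If $E_C$ is empty at $y$, then Lemma 2 gives $\mathcal A_C(x,y)=y$ for all $x$. If $E_C$ is complete at a regular point $x$, then $E_{\bar C}$ is empty there, so $\mathcal A_C(x,y)=x$ for all $y$. If both cases occurred at regular points, we could take $x\neq y$ and obtain a contradiction.

By symmetry, suppose that the second case holds at all regular points. Then each $O_C(y)$ is dense and closed, so it equals $\Delta$. If $C$ reports $x$ in an arbitrary profile with outcome $q$, Lemma 1(a) gives $q=\mathcal A_C(x,q)=x$. ∎

## 4 Preferences Other Than $\ell_1$

### 4.1 Characterizing the $\ell_1$ Norm

An $\ell_1$ voter does not care how a given shortfall is spread over the alternatives. Under any other symmetric norm she sometimes prefers to spread it, and she can use a transfer that she controls to do so.

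**Example 1.** Take $\ell_2$ preferences, and suppose that $C$ controls $b\to c$ but not $a\to c$. In coordinates $(a,b,c)$, let $C$ have ideal point $(-2,0,2)$ and let the others report $0$. By Lemma 4(a), the outcome is $0$, but $C$ could obtain $(0,-1,1)$. This would reduce its Euclidean distance from $\sqrt8$ to $\sqrt6$, a contradiction.

A general norm may agree with $\ell_1$ except on vectors with one particular number of positive and negative entries. We must show that every nontrivial graph $E_C$ allows a manipulation of exactly that shape.

**Theorem 1.** *If the symmetric norm is not $\ell_1$, then every incentive-compatible and range-respecting mechanism is winner-take-all.*

*Proof.* Choose $u\in H$ with $\|u\|<|u|$ and smallest support. Say that it has $s$ positive and $t$ negative entries, so $s+t\ge3$. Any $v\in H$ with the same signs can be written as $\varepsilon u+v'$, where $\varepsilon>0$ and $v'$ also has these signs. Hence $\|v\|\le\varepsilon\|u\|+|v'|<|v|$. By symmetry and negation,

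$$\|v\|<|v|\quad\text{if }v\text{ has }s+t\text{ nonzero entries, of which }s\text{ or }t\text{ are negative.}\tag{4}$$

Fix a regular point and a coalition $C$. Color a transfer red if it is in $E_C$ and blue otherwise. We show that the transfers within any set $S$ of $s+t$ alternatives have one color. Every triple lies in such a set, so all transfers then have one color, and Lemma 5 applies.

*Part 1: a forbidden pattern.* Suppose that $v$ contains only blue transfers and $w$ only red ones. Lemma 4(a) and (3) give $w\in O_C(0)$ and $\mathcal A_C(v,0)=0$. By (2), $\|v-w\|\ge\|v\|$. Exchanging $C$ with $\bar C$ and negating the vectors gives $\|v-w\|\ge\|w\|$ as well. We use only these two inequalities and Lemma 4(c). Each of our conclusions therefore remains true if we exchange the colors or reverse all transfers.

We claim that $S$ has no partition into nonempty sets $T,Y,Z$ such that

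$$|T|\in\{s,t\},\quad\text{all transfers from }T\text{ to }Y\text{ are blue},\quad\text{all transfers from }Z\text{ to some fixed }h\in Y\text{ are red}.\tag{5}$$

Otherwise, take $v\in H$ negative on $T$, positive on $Y$, and zero elsewhere. Let $w=\varepsilon\sum_{j\in Z}(e_h-e_j)$. For small $\varepsilon>0$, the vector $v-w$ agrees with $v$ on $T$ and is positive on $Y\cup Z$. By (4) and the minimality of $s+t$,

$$\|v-w\|<|v-w|=|v|=\|v\|,$$

a contradiction.

*Part 2: $s+t\le4$.* Suppose that some $h\in S$ has incoming transfers of both colors within $S$. The two counts are $(1,1)$ if $s+t=3$, and they are $1$ and $2$ if $s+t=4$. In each case one count is in $\{s,t\}$. Up to exchanging colors, this gives (5) with $Y=\{h\}$. So transfers with a common head have the same color. By reversal, so do transfers with a common tail. Since $|S|\ge3$, all transfers in $S$ have one color.

*Part 3: $s+t\ge5$.* Now Lemma 4(c) applies. Let $B(h)=\{j\in S:j\to h\text{ is blue}\}$. The lemma says that for distinct $h,j\in S$, one of $B(h)\setminus\{j\}$ and $B(j)\setminus\{h\}$ contains the other.

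*Claim. Let $k\in\{s,t\}$, and call $h\in S$ low if $|B(h)|<k$. If at most $k$ alternatives are low, then all transfers in $S$ into the remaining alternatives are blue.*

Among the alternatives that are not low, choose $h$ with $|B(h)|$ smallest. It suffices to show that $Z=S\setminus(B(h)\cup\{h\})$ is empty. Choose $T\subseteq B(h)$ of size $k$ that includes all low members of $B(h)$. Each $j\in B(h)\setminus T$ satisfies

$$|B(j)\setminus\{h\}|\ge|B(h)|-1=|B(h)\setminus\{j\}|,$$

so $B(j)\supseteq B(h)\setminus\{j\}\supseteq T$. If $Z$ were nonempty, then $Y=\{h\}\cup(B(h)\setminus T)$ would give (5). This proves the claim.

Let $Q\subseteq S$ consist of the alternatives with fewer than $t$ blue incoming transfers. Then $R=S\setminus Q$ consists of those with fewer than $s$ red incoming transfers.

If $|Q|<t$, the claim shows that all transfers into $R$ are blue. Every alternative then has at least $|R|-1\ge s$ blue outgoing transfers. The reversed claim with $k=s$ shows that all transfers in $S$ are blue. Symmetrically, if $|R|<s$, they are all red.

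Otherwise $|Q|=t$ and $|R|=s$. The claim and its color-exchanged version show that all transfers into $R$ are blue and all transfers into $Q$ are red. By symmetry, assume that $t\ge2$, and take $h\in Q$. Then $T=R$, $Y=\{h\}$, and $Z=Q\setminus\{h\}$ give the reversal of (5), a contradiction. ∎

**Corollary 1.** *Fix $n\ge2$, $m\ge3$, and a symmetric norm. The following are equivalent.*

1. *The norm is $\ell_1$.*
2. *Some incentive-compatible and range-respecting mechanism is proportional.*
3. *Some incentive-compatible and range-respecting mechanism is not winner-take-all.*

*For even $n$, "proportional" can be replaced by "anonymous."*

*Proof.* Under $\ell_1$, the independent markets mechanism with its top phantom fixed at $1$ is incentive compatible, range respecting, proportional, and anonymous (Freeman et al. 2021, Section 6). A proportional mechanism has no winning coalition except $N$. An anonymous one has none of size $n/2$, since disjoint coalitions cannot both be winning. Theorem 1 gives the remaining implication. ∎

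The conclusion of Theorem 1 cannot be strengthened to dictatorship.

**Example 2.** Let $m=3$ and let $n$ be odd. Take medians separately in the coordinates $q_1-q_2$ and $q_3$ (compare Kim and Roush 1984). A symmetric norm is invariant under negating either coordinate, so it is monotone in their absolute values, and the rule is incentive compatible. Since any two majorities intersect, every linear function is at least as large at some report as at the outcome. The outcome thus lies in the convex hull of the reports, and the rule is range respecting.

### 4.2 Dropping Range Respect

For the two distances named by Freeman et al., anonymous mechanisms exist if the outcome may leave the range of the reports.

**Theorem 2.** *For all $n$ and $m$, there is an anonymous, unanimous, and incentive-compatible mechanism for $\ell_\infty$ preferences, and there is one for $\ell_2$ preferences.*

*Proof.* For $\ell_\infty$, say that $q$ *covers* $p$ if $\|q-p\|_\infty\le q_1-p_1$. This relation is reflexive and transitive, and $e_1$ covers every division. Return the lexicographically smallest division that covers all reports. This rule is anonymous and unanimous.

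Suppose that a voter with ideal point $x$ obtains $r$ by misreporting, and let $D=\|x-r\|_\infty$. We find a division $q$ that covers $x$ and $r$ and has $q_1\le x_1+D$. By transitivity, $q$ covers the other reports too. The truthful outcome then has first coordinate at most $x_1+D$, and since it covers $x$, it is within $D$ of $x$.

If $x_1+D\ge1$, take $q=e_1$. Otherwise set $q_1=x_1+D$ and $D'=q_1-r_1\ge0$. For $j>1$, let

$$L_j=\max\{0,\ x_j-D,\ r_j-D'\}\le r_j.$$

Since $r_j\le x_j+D$, any choice of $q_j\in[L_j,r_j]$ with $\sum_{j>1}q_j=1-q_1$ will do. We have $\sum_{j>1}r_j=1-q_1+D'$, so it remains to check that $\sum_{j>1}L_j\le1-q_1$. This is immediate if some $L_j$ equals $r_j-D'$, or if all $L_j$ are zero. Otherwise $L_j=\max\{0,x_j-D\}$ for all $j$, and one of these is positive. Their sum is then at most $1-x_1-D$.

For $\ell_2$, use the orthogonal basis $h_k=e_1+\dots+e_k-ke_{k+1}$ of $H$, with origin at the uniform division. Let $c_k$ be the largest reported coefficient of $h_k$, and return the point with these coefficients. Such coordinate-wise rules are incentive compatible (Border and Jordan 1983), since a misreport can only move a coefficient away from the voter's own. For feasibility, set $c_0=0$ and note that

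$$q_j=\tfrac1m+\sum_{k\ge j}c_k-(j-1)c_{j-1}.$$

So $q_j\ge p_{i,j}\ge0$, where $i$ is a voter attaining $c_{j-1}$, or any voter if $j=1$. ∎

## 5 Group Strategyproofness

Both of our dictatorship theorems end with the same step.

**Lemma 6.** *Suppose that a mechanism is winner-take-all, and that every partition of $N$ into three nonempty coalitions has a winning part. Then it is dictatorial.*

*Proof.* Let $C$ be a minimal winning coalition. If it splits into nonempty sets $C_1$ and $C_2$, then one of $C_1,C_2,\bar C$ is winning. The first two possibilities contradict minimality, and the third contradicts that $C$ is winning. ∎

**Theorem 3.** *If the symmetric norm is not $\ell_1$, then every weakly group strategyproof and range-respecting mechanism is dictatorial.*

*Proof.* Suppose not. By Theorem 1 and Lemma 6, $N$ splits into three coalitions, any two of which together are winning. Let $\tau$ cyclically permute three alternatives, and let $v\in H$ be a small nonzero vector supported on them. With the uniform division as origin, let the coalitions have ideal points $v,\tau v,\tau^2v$. The outcome $u$ is supported on the same three alternatives, so $u+\tau u+\tau^2u=0$.

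By the segment property, the distances from $u$ to any two ideal points sum to $\|v-\tau v\|$. Hence

$$\tfrac32\|v-\tau v\|=\sum_{k=0}^2\|\tau^kv-u\|=\sum_{k=0}^2\|v-\tau^{-k}u\|\ge3\|v\|.$$

Applying this twice gives $\|(1-\tau)^2v\|\ge4\|v\|$. But $(1-\tau)^2v=-3\tau v$. ∎

For the rest of the section, preferences are $\ell_1$. Range respect then need not be assumed.

**Lemma 7.** *A unanimous and weakly group strategyproof mechanism is range respecting.*

*Proof.* By unanimity, $N$ can obtain any division. Suppose that the outcome has $q_j<p_{i,j}$ for all $i$. Move a small amount to $j$, drawing on every other funded alternative. Each voter considers one of those overfunded, so everyone gains. If $q_j>p_{i,j}$ for all $i$, spread a small amount from $j$ over all other alternatives. Each voter considers one of those underfunded, so again everyone gains. ∎

We can therefore work in the cube $U$ around a regular point $z$. Say that a bloc $C$ reporting $p$ *accepts* $q$ if $p-q$ contains no transfer in $E_C$. By Lemma 4 and (3), this is equivalent to $q\in O_{\bar C}(p)$. We use the following facts freely.

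- The outcome is accepted by every bloc. The voters outside a bloc can obtain any point that the bloc accepts.
- If $C\subseteq D$, then $E_C\subseteq E_D$, by Lemma 1(a). By (3), disjoint coalitions therefore never control opposite transfers.
- Reflecting reports and outcomes through $z$ preserves all our hypotheses on $U$ and reverses all transfers. So each statement proved using profiles in $U$ has a *mirror image*.

For a partition $C_1,C_2,C_3$ of $N$, we abbreviate $E_{C_i}$ to $E_i$.

### 5.1 Strong Group Strategyproofness

Under the strong notion, a deviating group can recruit indifferent voters. With $\ell_1$ preferences, such voters are easy to find.

**Theorem 4.** *For $n\ge3$, $m\ge3$, and $\ell_1$ preferences, every unanimous and strongly group strategyproof mechanism is dictatorial.*

*Proof.* Fix a regular point, three alternatives, and a partition into nonempty coalitions $C_1,C_2,C_3$. We show that one part controls all six transfers among these alternatives.

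Name the alternatives $a,b,c$ in any order, and give the parts the ideal points $e_a,e_b,e_c$. The outcome $q$ is a convex combination of these, and the disutilities are $1-q_a$, $1-q_b$, and $1-q_c$. Say that $q_c>0$. The outcome is unchanged if $C_3$ reports $q$. If $a\to c\notin E_3$, then $C_1\cup C_2$ can now move a little from $c$ to $a$, which helps $C_1$ and leaves $C_2$ indifferent. So $a\to c\in E_3$, and likewise $b\to c\in E_3$.

In a $3\times3$ table, mark the cell $(i,j)$ if $C_i$ controls both transfers into $j$. We have shown that every permutation meets a marked cell. By Hall's theorem, the marked cells include a row, a column, or a $2\times2$ subtable. The last case would give two parts opposite transfers, and a marked row is what we want.

So suppose that no part controls all six transfers. Then all parts control both transfers into some alternative $c$. By the mirror image, all parts control both transfers out of some alternative $a$. We have $a\ne c$, since opposite transfers are excluded. With $b$ the third alternative, $a\to b\in E_1$ and $b\to c\in E_2$.

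In coordinates $(a,b,c)$, take the ideal points

$$p_1=(-1,1,0),\qquad p_2=(0,-1,1),\qquad p_3=(0,0,0).$$

By range respect, $q=(-\alpha,\alpha-\gamma,\gamma)$ with $\alpha,\gamma\in[0,1]$. Acceptance by $C_1$ forces $\alpha=1$, and acceptance by $C_2$ forces $\gamma=1$. So every voter has disutility $1$. Jointly reporting $0$ gives the three parts disutilities $1,1,0$, a contradiction.

Now let $C$ be any nonempty proper coalition. Since $n\ge3$, we can split $C$ or $\bar C$ in two. It follows that on each triple, $C$ controls all transfers or none. Hence $E_C$ is complete or empty, and the mechanism is winner-take-all by Lemma 5. In each partition into three parts, some part controls a transfer. Its complement is not winning, so that part is. Lemma 6 finishes the proof. ∎

Both bounds are needed. For $m=2$, Moulin's generalized medians are strongly group strategyproof. For $n=2$, so is every incentive-compatible and Pareto-optimal mechanism. This includes the anonymous welfare-maximizing mechanism of Freeman et al. (2021, Section 6).

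### 5.2 Weak Group Strategyproofness

The weak notion does not force dictatorship, since we can run the welfare-maximizing mechanism on two fixed voters and ignore the rest. The question is whether all voters can be treated equally.

**Theorem 5.** *Under $\ell_1$ preferences, an anonymous, unanimous, and weakly group strategyproof mechanism exists if and only if $n\le2$ or $m\le3$.*

The welfare-maximizing mechanism covers $n\le2$. For $m\le3$, let $l_j$ and $h_j$ be the lowest and highest reports on alternative $j$. Return $q_j=\operatorname{med}(l_j,h_j,t)$, where $t$ is chosen so that the entries sum to $1$. This is the moving phantom mechanism with one phantom at $1$, one at $0$, and the rest at $t$. It is anonymous and unanimous.

**Proposition 1.** *For $m\le3$, this mechanism is weakly group strategyproof.*

*Proof.* Suppose that a coalition changes $(q,t)$ to $(q',t')$ and that all its members gain. Either exactly one coordinate rises or exactly one falls. We assume that only $a$ rises, as the other case follows by reversing all inequalities.

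A voter with $p_{i,a}\le q_a$ loses on $a$ at least as much as she recovers elsewhere. So all members have $p_{i,a}>q_a$, which implies $t\le q_a$. A voter $k$ with $p_{k,a}=l_a$ is not a member. Her report is unchanged and lies below $q'_a$, so $t'\ge q'_a>t$.

Let $j$ be a coordinate that falls. If $q_j>t$, then $q_j=l_j$. If $q_j\le t$, then $q'_j<t'$, so $q'_j$ is the highest new report on $j$, and all nonmembers report less than $q_j$. In either case, some member has $p_{i,j}\ge q_j$. If only $j$ falls, this member does not gain.

So two coordinates $b$ and $c$ fall. Voter $k$ cannot be below $q$ on both, since $p_{k,a}\le q_a$. The first case thus holds for one of them, say $q_c=l_c$. The member with $p_{i,b}\ge q_b$ then also has $p_{i,c}\ge q_c$ and $p_{i,a}>q_a$, which is impossible. ∎

For the impossibility, we exclude two configurations of control. In both, the group constraints determine the outcome so rigidly that a single bloc can manipulate. Neither lemma uses anonymity.

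**Lemma 8.** *There are no distinct $a,b,c$ and no partition into nonempty coalitions with*

$$b\to c\in E_1,\quad b\to a\notin E_1,\quad a\to c\in E_2,\quad a\to b\notin E_2.$$

*Proof.* Suppose otherwise. Since opposite transfers are excluded, $C_3$ controls neither $c\to a$ nor $c\to b$, and $C_2$ does not control $c\to b$. In coordinates $(a,b,c)$, let

$$p_1=(2,-2,0),\quad p_1'=(2,-3,1),\quad p_2=(-2,2,0),\quad p_3=(3,3,-6).$$

Let $q$ be the outcome for the ideal points $(p_1',p_2,p_3)$. Both $C_2$ and $C_3$ accept every point of the box $[p_1',p_2]$. Thus $C_1\cup C_2$ can obtain any point of this box, and the segment property shows that $q$ lies in it.

Suppose that $q_b>-3$. Acceptance by $C_1$ gives $q_c=1$, and so $q_a<2$. For small $\varepsilon>0$, the point $q+\varepsilon(2,-1,-1)$ lies in the box and is strictly better for $C_1$ and $C_3$, who can obtain it. Hence $q_b=-3$, which forces $q=p_1'$.

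Now let the ideal points be $(p_1,p_2,p_3)$. By reporting $p_1'$, the bloc $C_1$ can secure disutility $1$. By symmetry, so can $C_2$. Lemma 1(b) puts the outcome within distance $1$ of both $p_1$ and $p_2$. But $|p_1-p_2|=4$. ∎

**Lemma 9.** *There are no distinct $a,b,c,d$ and no partition into nonempty coalitions with*

$$a\to b\in E_1\cap E_2,\quad b\to c\in E_3,\quad d\to a\notin E_3,\quad d\to c\notin E_3.$$

*Proof.* Suppose otherwise. In coordinates $(a,b,c,d)$, let $p_3=(3,0,3,-6)$, and for $i=1,2$ let

$$p_i=(\alpha_i,\ 3,\ -3-\alpha_i-\delta_i,\ \delta_i),\qquad\alpha_i,\delta_i\in[0,2].$$

We claim that if $\alpha_1<\alpha_2$, then the outcome is $q=(\alpha_1,0,-\alpha_1-\delta_1,\delta_1)$.

Range respect gives $q_a\ge\alpha_1$, $q_b\ge0$, $q_c\le3$, and $q_d\le2$. The bloc $C_3$ accepts $0$, and both other blocs strictly prefer $0$ to any point with $q_c=3$. So $q_c<3$. Acceptance by $C_3$ now gives $q_b=0$, and acceptance by $C_1$ gives $q_a=\alpha_1$. The signs of $p_1-q$, $p_2-q$, and $p_3-q$ are therefore

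$$(0,+,-,?),\qquad(+,+,-,?),\qquad(+,0,+,-).$$

If $q_d>\delta_1$, a small step in direction $(2,1,-1,-2)$ benefits everyone. If $q_d<\delta_1$, a small step in direction $(1,0,-2,1)$ benefits $C_1$ and $C_2$ and is accepted by $C_3$. So $q_d=\delta_1$, as claimed. The claim also holds with $C_1$ and $C_2$ exchanged.

Take $(\alpha_1,\delta_1)=(1,0)$ and $(\alpha_2,\delta_2)=(2,2)$. The outcome $(1,0,-1,0)$ is at distance $6$ from $p_2=(2,3,-7,2)$. By reporting the point with parameters $(0,2)$, the bloc $C_2$ obtains $(0,0,-2,2)$, at distance $5$. This contradicts Lemma 1(b). ∎

*Proof of Theorem 5.* It remains to rule out a mechanism for $n\ge3$ and $m\ge4$. Fix a regular point. By anonymity, there are integers $\kappa_{ab}\in\{0,\dots,n-1\}$ such that $C$ controls $a\to b$ exactly when $|C|>\kappa_{ab}$. By (3),

$$\kappa_{ab}+\kappa_{ba}=n-1.\tag{6}$$

Let $E$ be the set of transfers with $\kappa_{ab}=0$, which are those that a single voter controls. It contains no two opposite transfers.

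*Part 1: every triple can be named $a,b,c$ so that $\kappa_{ab}+\kappa_{bc}+\kappa_{ca}\le n-1$.* Lemma 8, with parts of sizes $\kappa_{ba}$, $\kappa_{ab}$, and $1$, shows that

$$\kappa_{bc}<\kappa_{ba}\quad\text{and}\quad\kappa_{ac}<\kappa_{ab}\quad\text{cannot both hold.}\tag{7}$$

By its mirror image and (6), the two opposite strict inequalities cannot both hold either. So no two of the differences

$$\kappa_{ab}-\kappa_{ac},\qquad\kappa_{bc}-\kappa_{ba},\qquad\kappa_{ca}-\kappa_{cb}$$

have strictly opposite signs. Reversing the cyclic order if necessary, we may assume that all three are nonpositive.

Suppose that $\kappa_{ab}+\kappa_{bc}+\kappa_{ca}\ge n$. Then we can partition $N$ into possibly empty sets $C_a,C_b,C_c$ such that $C_j$ controls neither transfer out of $j$ within the triple. Give $C_j$ the ideal point $-e_j$. The outcome is $-(\alpha,\beta,\gamma)$, where $\alpha,\beta,\gamma$ are nonnegative and sum to $1$. Say that $\gamma>0$. The bloc $C_c$ accepts $-(\alpha+\gamma/2,\beta+\gamma/2,0)$, which all other voters strictly prefer. There are such voters, because $N$ controls every transfer and $C_c$ does not. This is a contradiction.

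*Part 2: $E$ contains a path of length two.* View four alternatives as the vertices of a tetrahedron, and orient each face as in Part 1. Two faces have the same orientation when seen from outside, so they traverse their common edge in opposite directions. Name them $a\to b\to c\to a$ and $a\to c\to d\to a$. Adding their inequalities and using (6) gives

$$\kappa_{ab}+\kappa_{bc}+\kappa_{cd}+\kappa_{da}\le n-1.$$

Using (6) again, and then Lemma 4(c),

$$\kappa_{ab}+\kappa_{cd}+\min\{\kappa_{bc},\kappa_{da}\}\le\min\{\kappa_{ad},\kappa_{cb}\}\le\max\{\kappa_{ab},\kappa_{cd}\}.$$

Hence one of $\kappa_{ab},\kappa_{cd}$ is zero, and one of $\kappa_{bc},\kappa_{da}$ is zero. These two transfers are consecutive on the four-cycle.

*Part 3: $E$ contains no such path.* Rename the alternatives so that $a\to b$ and $b\to c$ are in $E$, and let $d$ be a fourth alternative. Since $n\ge3$, we can apply Lemma 9 with $C_3$ a single voter. It shows that $E$ contains $d\to a$ or $d\to c$. Its mirror image shows that $E$ contains $a\to d$ or $c\to d$. This leaves two cases.

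If $E$ contains $c\to d$ and $d\to a$, then it contains $a\to b$ and $c\to d$ but neither $a\to d$ nor $c\to b$. This contradicts Lemma 4(c).

Otherwise $E$ contains $a\to d$ and $d\to c$, so $b$ and $d$ play symmetric roles. Since $\kappa_{bc}=\kappa_{dc}=0$, applying (7) to the triple $d,b,c$ shows that $E$ contains $b\to d$ or $d\to b$. Say that it contains $b\to d$. Lemma 4(c), applied to $a\to b$ and $d\to c$, gives $a\to c\in E$. Now $E$ contains the path $a\to b\to d$ but neither $c\to a$ nor $c\to d$. This contradicts Lemma 9. ∎

## 6 Conclusion

Among symmetric norms, $\ell_1$ alone allows a truthful mechanism to compromise between two blocs while staying within the range of the proposals. Even under $\ell_1$, protection against groups has a high price. With at least three voters, a unanimous mechanism must give up anonymity from four alternatives onward, and under the strong notion it must be dictatorial from three.

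Several questions remain. Theorem 1 does not say which norms admit non-dictatorial winner-take-all mechanisms like the one in Example 2. The mechanisms of Theorem 2 treat the alternatives unequally, and we do not know whether $\ell_\infty$ admits a neutral one for large $m$. We have not classified the weakly group strategyproof mechanisms for $\ell_1$ that are not anonymous. Finally, all our mechanisms are deterministic, and randomization may move these boundaries.
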